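\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{itemsep=0pt,label=(\roman*)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mXi}{\mathbf{\Xi}}
\newcommand{\mPhi}{\mathbf{\Phi}}
\newcommand{\mPsi}{\mathbf{\Psi}}
\newcommand{\fI}{\mathbf{I}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}

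\begin{document}

\title{A short proof of the semicircle law for\\ Chatterjee's rank correlation matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Han, and Yao showed that the symmetrized Chatterjee correlation matrix of independent continuous variables obeys the semicircle law when the dimension grows in proportion to the sample size. This paper gives a short, self-contained proof. The main observation is that when two rank correlations are composed as operators on the symmetric group, their bounded-difference constants multiply. Indices that occur once in a trace can therefore be integrated out one after another, which replaces the estimates over set partitions in the original argument. The same reduction yields their Marchenko--Pastur law and their two central limit theorems for linear spectral statistics.
\end{abstract}

\section{Introduction}

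Consider $n$ independent observations of a random vector $(X_1,\ldots,X_p)^\top$ whose coordinates are independent and have continuous distribution functions. Write $X_{kj}$ for the $k$th observation of $X_j$, and $[n]=\{1,\ldots,n\}$. All limits below are taken along
\begin{equation}\label{eq:regime}
n\to\infty,\qquad p=p(n),\qquad p/n\to\gamma\in(0,\infty).
\end{equation}

\subsection{Chatterjee's rank correlation matrix}

Let $R_j(k)$ be the rank of $X_{kj}$ among $X_{1j},\ldots,X_{nj}$. Almost surely $R_j$ belongs to the group $\cS_n$ of permutations of $[n]$. For $\sigma,\tau\in\cS_n$, put
\begin{equation}\label{eq:xi}
\xi(\sigma,\tau):=1-\frac{3}{n^2-1}\sum_{k=1}^{n-1}\big|\tau\sigma^{-1}(k+1)-\tau\sigma^{-1}(k)\big|.
\end{equation}
The rank correlation of \citet{Chatterjee} between the $i$th and $j$th variables is $\Xi_{ij}:=\xi(R_i,R_j)$. Let $\mXi_n$ be the $p\times p$ matrix with these entries off the diagonal and ones on it. It is not symmetric, and we study
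\[
\mPhi_n:=\tfrac12\big(\mXi_n+\mXi_n^\top\big)\qquad\text{and}\qquad
\mPsi_n:=(\mXi_n-\fI_p)(\mXi_n-\fI_p)^\top.
\]

\subsection{Motivation}

In the regime \eqref{eq:regime}, the spectra of the Pearson, Spearman, and Kendall matrices follow the Marchenko--Pastur (M-P) law, up to an affine map \citep{Jiang,BaiZhou,BLR}. \citet{DHY25} discovered that $\mPhi_n$ follows the semicircle law instead.

Their proof uses the moment method. Entries indexed by the edges of a tree are independent, so the difficulty lies in graphs with cycles. To bound these, they expand every entry over pairs of observations, sum over set partitions of the resulting indices, and estimate a mixed moment at each vertex. They then apply inclusion--exclusion to the single edges and track the exponent of $n$ through two block-merging procedures. A later paper \citep{DHY26} proves semicircle laws for Hoeffding's $D$ and related coefficients by Stieltjes transforms. It concerns degenerate U-statistics of fixed order, a class that does not contain \eqref{eq:xi}. We know of no other proof for $\mPhi_n$.

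We also use moments, but never expand the entries along a general graph. Instead we delete the vertices that a closed walk visits only once. This device is borrowed. \citet{MMP} use it for conference matrices $S$, where the identity $S^2=(n-1)I$ evaluates each deletion exactly, and related reductions appear for matrices built from linear codes \citep{XiaXiong}. Here each deletion produces a new kernel, and the task is to control all the kernels that arise. Lemma~\ref{lem:product} does so with a three-line proof.

\subsection{Main results}

For a real symmetric matrix $\mathbf A$, let $F^{\mathbf A}$ be the uniform distribution on its eigenvalues, counted with multiplicity, and let $\Rightarrow$ denote weak convergence. Let $\mathrm W(u,r)$ be the semicircle law with center $u$ and radius $r$. Let $\mathrm{MP}(1,s^2)$ be the law with density $\sqrt{x(4s^2-x)}/(2\pi s^2x)$ on $(0,4s^2]$.

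\begin{assumption}\label{ass}
The observations are $n$ independent copies of $(X_1,\ldots,X_p)^\top$. The variables $X_1,\ldots,X_p$ are mutually independent, and each has a continuous distribution function.
\end{assumption}

The four theorems below are Theorems 1.1--1.4 of \citet{DHY25}. Only the proofs are new. Our main target is the first.

\begin{theorem}[Semicircle law for $\mPhi_n$]\label{thm:sc}
If Assumption~\ref{ass} and \eqref{eq:regime} hold, then almost surely
\[
F^{\mPhi_n}\Rightarrow \mathrm W\big(1,2\sqrt{\gamma/5}\big).
\]
\end{theorem}

The proof takes Sections~\ref{sec:notation}--\ref{sec:sc}, \ref{sec:aux1}, and \ref{sec:aux2}. Beyond the standard facts of the moment method, it uses only the inequalities of H\"older and Azuma. The next result follows by the same proof.

\begin{theorem}[M-P law for $\mPsi_n$]\label{thm:mp}
If Assumption~\ref{ass} and \eqref{eq:regime} hold, then almost surely $F^{\mPsi_n}\Rightarrow\mathrm{MP}(1,2\gamma/5)$.
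\end{theorem}

For the linear spectral statistics (LSSs), set $b(k,r):=\binom{k}{(k-r)/2}$ if $k-r$ is even and nonnegative, and $b(k,r):=0$ otherwise.

\begin{theorem}[CLT for LSS of $\mPhi_n$]\label{thm:cltphi}
If Assumption~\ref{ass} and \eqref{eq:regime} hold, then the process $\{\tr(\mPhi_n-\fI_p)^k-\E\tr(\mPhi_n-\fI_p)^k\}_{k\ge1}$ converges weakly to a centered Gaussian process $\{H_k\}_{k\ge1}$ with
\[
\Cov(H_{k_1},H_{k_2})=\Big(\frac{\gamma}{5}\Big)^{(k_1+k_2)/2}\sum_{r\ge2}2r\,b(k_1,r)\,b(k_2,r).
\]
\end{theorem}

\begin{theorem}[CLT for LSS of $\mPsi_n$]\label{thm:cltpsi}
If Assumption~\ref{ass} and \eqref{eq:regime} hold, then the process $\{\tr\mPsi_n^k-\E\tr\mPsi_n^k\}_{k\ge1}$ converges weakly to a centered Gaussian process $\{G_k\}_{k\ge1}$ with
\[
\Cov(G_{k_1},G_{k_2})=\Big(\frac{2\gamma}{5}\Big)^{k_1+k_2}\sum_{t\ge1}2t\,b(2k_1,2t)\,b(2k_2,2t).
\]
\end{theorem}

\begin{remark}
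\citet{DHY25} write these covariances with $b(k,r)$, for $r\ge3$, in the expanded form
\[
b(k,r)=\sum_{j=0}^{(k-r)/2}\frac{r-1}{k-2j-1}\binom{k-2j-1}{(k-r)/2-j}\binom{2j+1}{j+1}.
\]
To verify this identity, let $C(x)$ be the Catalan generating function. The coefficients of $x^j$ in $C^m$ and in $C^m/\sqrt{1-4x}$ are $\frac{m}{2j+m}\binom{2j+m}{j}$ and $\binom{2j+m}{j}$ \citep[Section 5.4]{GKP}. Now take the coefficient of $x^{(k-r)/2}$ in $C^{r-1}\cdot C/\sqrt{1-4x}$.

Their Theorem 1.4 also records that the means are distribution-free, which holds because the ranks are, and gives the value of $\E\tr\mPsi_n=p(p-1)\E\Xi_{12}^2$. That value comes from the known formula $\E\Xi_{12}^2=(n-2)(4n-7)/\{10(n-1)^2(n+1)\}$ \citep[Lemma 2]{Zhang}.
\end{remark}

\section{Technical tools and proof strategy}

This section states the tools. Their proofs are in Section~\ref{sec:aux}.

\subsection{Rankings and invariant kernels}

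Under Assumption~\ref{ass}, the rankings $R_1,\ldots,R_p$ are independent and uniform on $\cS_n$. The letter $\pi$ will always denote a uniform random permutation.

A \emph{kernel} is a function $K:\cS_n\times\cS_n\to\R$. We regard it as an integral operator on $L^2(\cS_n)$, with the uniform probability measure. Thus
\[
(KK')(\sigma,\tau)=\E\,K(\sigma,\pi)K'(\pi,\tau),\qquad K^\top(\sigma,\tau)=K(\tau,\sigma),\qquad \tr K=\E\,K(\pi,\pi).
\]
Put $\|K\|_q:=(\E|K(R_1,R_2)|^q)^{1/q}$. Then $\|K\|_2$ is the Hilbert--Schmidt norm, and $|\tr(KK')|\le\|K\|_2\|K'\|_2$.

Call $K$ \emph{invariant} if $K(\sigma\rho,\tau\rho)=K(\sigma,\tau)$ for all $\sigma,\tau,\rho$. Call it \emph{centered} if, in addition, $\E K(R_1,R_2)=0$, or equivalently $K$ annihilates constants. Both properties pass to sums, transposes, and products. An invariant kernel satisfies
\begin{equation}\label{eq:inv}
K(\sigma,\sigma)=\tr K\qquad\text{and}\qquad K(\sigma t,\tau)=K(\sigma,\tau t)\quad\text{for every transposition }t.
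\end{equation}
Its \emph{bounded-difference constant} is
\[
L(K):=\max_{\sigma,\tau,t}|K(\sigma t,\tau)-K(\sigma,\tau)|,
\]
where $t$ ranges over transpositions. By \eqref{eq:inv}, $L(K^\top)=L(K)$.

The key lemma is a discrete form of the familiar principle that a convolution inherits the smoothness of both its factors.

\begin{lemma}\label{lem:product}
If $K$ and $K'$ are invariant, then $L(KK')\le\frac12L(K)L(K')$.
\end{lemma}

We combine it with the concentration inequality of \citet{Maurey}, in the following form.

\begin{lemma}\label{lem:maurey}
If $K$ is centered and $1\le q<\infty$, then $\|K\|_q\le A_q\sqrt n\,L(K)$, where $A_q$ depends only on $q$.
\end{lemma}

\subsection{Preliminary results on Chatterjee's rank correlation}

The function $\xi$ in \eqref{eq:xi} is an invariant kernel, and so is $\phi:=(\xi+\xi^\top)/2$. The off-diagonal entries of $\mPhi_n$ are $\phi(R_i,R_j)$.

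\begin{proposition}\label{prop:xi}
The kernel $\xi$ is centered, and
\begin{enumerate}
\item $L(\xi)\le12/n$;
\item $\|\xi\xi^\top\|_2=O(n^{-2})$;
\item $n\tr(\xi\xi^\top)\to2/5$ and $n\tr(\xi\xi)\to0$.
\end{enumerate}
\end{proposition}

Part (iii) gives the limiting variance of $\sqrt n\,\Xi_{12}$ and its limiting covariance with $\sqrt n\,\Xi_{21}$. Both are known \citep{Chatterjee,Zhang}. We include a proof to keep Theorem~\ref{thm:sc} self-contained.

A \emph{label} is a sequence of kernels, indexed by $n$, of the form
\[
K=p^{m-1}K_1K_2\cdots K_m,\qquad K_1,\ldots,K_m\in\{\xi,\xi^\top,\phi\},
\]
with $m\ge1$ fixed. It is \emph{composite} if $m\ge2$. Note that if $K$ and $K'$ are labels, then $pKK'$ is a composite label.

\begin{corollary}\label{cor:label}
Every label satisfies $\|K\|_q=O(n^{-1/2})$ for each $q<\infty$. Every composite label satisfies $\|K\|_2=O(n^{-1})$.
\end{corollary}

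The last tool is needed only for Theorems~\ref{thm:cltphi} and~\ref{thm:cltpsi}. It is the joint normality result of \citet{DHY25}, for which Lemmas~\ref{lem:product} and~\ref{lem:maurey} give a short proof.

\begin{proposition}\label{prop:normal}
For fixed $v$, the array $(\sqrt n\,\Xi_{ij})_{i\ne j\in[v]}$ converges in distribution, and in all mixed moments, to an array of independent $\mathcal N(0,2/5)$ variables.
\end{proposition}

\subsection{Proof strategy}

A moment of $\mPhi_n-\fI_p$ is a sum over closed walks. If a walk visits each of its vertices at least twice, it has too few vertices to contribute, and H\"older's inequality disposes of it. Otherwise some ranking $R_u$ occurs in only two factors, and we integrate it out. This leaves a shorter walk, whose steps again carry labels.

If the walk went to $u$ and straight back, the integration gives the same constant as in Wigner's proof. If not, it creates a composite label, which is smaller in $L^2$ by a factor $n^{-1/2}$. So only Wigner's trees survive.

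For example, the four-cycle that \citet{DHY25} work out in their Section 2.4 becomes, after integrating out $R_2$ and $R_4$,
\[
\E[\Xi_{12}\Xi_{32}\Xi_{34}\Xi_{14}]=\E\big[(\xi\xi^\top)(R_1,R_3)^2\big]=O(n^{-4}).
\]
This is the only cycle that has to be computed. It is also where Chatterjee's coefficient differs from Spearman's. The Spearman kernel $\varrho$ has $L(\varrho)=O(1/n)$ too, but $\varrho\varrho=\varrho/(n-1)$, so its composite labels are not small.

\section{Proof of main theorems}

\subsection{Graph notation}\label{sec:notation}

A \emph{walk} $w$ of length $k$ is a sequence of vertices $(i_1,\ldots,i_k)$ with $i_t\ne i_{t+1}$, where $i_{k+1}:=i_1$, together with a label $K_t$ on each step $i_t\to i_{t+1}$. Set
\[
Y_w:=\prod_{t=1}^kK_t(R_{i_t},R_{i_{t+1}}).
\]
The \emph{trivial} walk has one vertex, no steps, and $Y_w=1$. A \emph{double tree} is a walk that runs along a tree and traverses each edge exactly twice. Up to renaming the vertices, there are $C_m:=\binom{2m}{m}/(m+1)$ double trees of length $2m$ \citep[Section 2.1]{AGZ}.

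A \emph{system} is a tuple $\omega=(w_1,\ldots,w_\ell)$ of walks, which may share vertices. Let $v(\omega)$ be its number of distinct vertices and $k(\omega)$ its total length. Visits to a vertex are counted over all walks of the system. The \emph{weight} of $\omega$ is
\[
c(\omega):=p^{v(\omega)}\cum(Y_{w_1},\ldots,Y_{w_\ell}).
\]
Here $\cum$ is the joint cumulant: the mean if $\ell=1$ and the covariance if $\ell=2$. Theorems~\ref{thm:sc} and~\ref{thm:mp} use only these two cases.

Since $\mXi_n-\fI_p$ has zero diagonal, $\tr(\mPhi_n-\fI_p)^k$ is the sum of $Y_w$ over the walks of length $k$ in $[p]$ with all labels $\phi$. Likewise, $\tr\mPsi_n^k$ is the sum over the walks of length $2k$ with labels $\xi,\xi^\top,\xi,\xi^\top,\ldots$. For any such traces $T_1,\ldots,T_\ell$, multilinearity and exchangeability give
\begin{equation}\label{eq:expand}
\cum(T_1,\ldots,T_\ell)=\sum_\omega(1+o(1))\,c(\omega).
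\end{equation}
The sum runs over the corresponding systems up to renaming of vertices, so it has a fixed finite number of terms.

\subsection{Combinatorics}

Let $\omega$ be a system with no trivial walk, and write $v=v(\omega)$ and $k=k(\omega)$. There are two cases.

\paragraph{Case 1: every vertex is visited at least twice.}
Then $v\le k/2$. The cumulant is a fixed linear combination of products of moments, and each product contains each of the $k$ steps once. By H\"older's inequality and Corollary~\ref{cor:label}, each product is $O(n^{-k/2})$. If some label is composite, we use the $L^2$ norm for that step and the $L^{2k}$ norm for the others, and gain a factor $n^{-1/2}$. Hence
\begin{equation}\label{eq:holder}
c(\omega)=O(1),\qquad\text{and}\qquad c(\omega)=o(1)\ \text{ if $v<k/2$ or some label is composite.}
\end{equation}

\paragraph{Case 2: some vertex $u$ is visited once.}
Let the two steps at $u$ be $i\to u\to j$, with labels $K$ and $K'$. The ranking $R_u$ occurs in no other step. In the moment that contains these two steps we may therefore integrate it out, using
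\[
p\,\E\big[K(R_i,R_u)K'(R_u,R_j)\,\big|\,R_i,R_j\big]=(pKK')(R_i,R_j).
\]
If $i\ne j$, let $\omega'$ be the system in which the two steps are replaced by one step $i\to j$ with the composite label $pKK'$. If $i=j$, call $u$ a \emph{leaf}, and let $\omega'$ be the system in which both steps are deleted. For a leaf, the right side above is the constant $p\tr(KK')$, by \eqref{eq:inv}. In both situations $v(\omega')=v-1$, so
\begin{equation}\label{eq:remove}
c(\omega)=\begin{cases}
c(\omega'),&\text{if $u$ is not a leaf},\\
p\tr(KK')\,c(\omega'),&\text{if $u$ is a leaf}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:weight}
Let $\omega$ be a fixed system of $\ell$ walks. Then $c(\omega)=O(p)$ if $\ell=1$, and $c(\omega)=O(1)$ if $\ell\ge2$. If some label is composite, these bounds improve to $o(p)$ and $o(1)$.
\end{proposition}

\begin{proof}
We use induction on $k(\omega)$. Suppose first that some walk is trivial. If $\ell=1$, then $c(\omega)=p$ and there are no labels. If $\ell\ge2$, then $c(\omega)=0$, because one argument of the cumulant is constant.

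Otherwise Case 1 is settled by \eqref{eq:holder}, and in Case 2 we apply \eqref{eq:remove}. If $u$ is not a leaf, then $\omega'$ is shorter and has a composite label, so the improved bound holds. If $u$ is a leaf, Corollary~\ref{cor:label} shows that $|p\tr(KK')|\le p\|K\|_2\|K'\|_2$ is $O(1)$, and is $o(1)$ when $K$ or $K'$ is composite. Any other composite label of $\omega$ is still present in $\omega'$. The induction hypothesis completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sc}}\label{sec:sc}

Let $w$ be a walk of length $k$ with all labels $\phi$. Delete leaves for as long as possible. By \eqref{eq:remove} and Proposition~\ref{prop:xi}(iii), each deletion contributes the factor
\[
p\tr(\phi\phi)=\frac p2\big\{\tr(\xi\xi^\top)+\tr(\xi\xi)\big\}\to\frac\gamma5.
\]
Adding or deleting a leaf preserves the property of being a double tree, and every nontrivial double tree has a leaf. So the process ends at the trivial walk exactly when $w$ is a double tree. In that event $c(w)/p\to(\gamma/5)^{k/2}$.

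Otherwise it ends at a nontrivial walk with no leaf. If this walk visits every vertex at least twice, its weight is $O(1)$ by \eqref{eq:holder}. If not, deleting a vertex visited once creates a composite label, and the weight is $o(p)$ by Proposition~\ref{prop:weight}. Either way $c(w)/p\to0$. Now \eqref{eq:expand} gives
\[
\frac1p\,\E\tr(\mPhi_n-\fI_p)^k\to
\begin{cases}C_{k/2}\,(\gamma/5)^{k/2},&k\text{ even},\\0,&k\text{ odd}.\end{cases}
\]
These are the moments of $\mathrm W(0,2\sqrt{\gamma/5})$.

By \eqref{eq:expand} and Proposition~\ref{prop:weight} with $\ell=2$, the variance of $p^{-1}\tr(\mPhi_n-\fI_p)^k$ is $O(n^{-2})$. Chebyshev's inequality and the Borel--Cantelli lemma then show that, almost surely, every moment of $F^{\mPhi_n-\fI_p}$ converges to the value above. The semicircle law has compact support and is thus determined by its moments. Weak convergence follows, and a shift by one gives the theorem.\qed

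\subsection{Proof of Theorem~\ref{thm:mp}}

Repeat the preceding proof for walks of length $2k$ whose labels alternate between $\xi$ and $\xi^\top$. Deleting a leaf preserves the alternation and contributes $p\tr(\xi\xi^\top)\to2\gamma/5$. Hence $p^{-1}\tr\mPsi_n^k\to C_k(2\gamma/5)^k$ almost surely. These are the moments of the compactly supported law $\mathrm{MP}(1,2\gamma/5)$.\qed

\subsection{Proof of Theorems~\ref{thm:cltphi} and~\ref{thm:cltpsi}}

Put $s^2=\gamma/5$ for $\mPhi_n$ and $s^2=2\gamma/5$ for $\mPsi_n$. It suffices to show that the joint cumulants of order $\ell\ge3$ vanish in the limit and that the covariances converge as stated. The graphs that survive are those familiar from Wigner matrices \citep[Section 2.1]{AGZ}, as in \citet{DHY25}.

\paragraph{Step 1: reduction to Gaussian variables.}
Take a system in \eqref{eq:expand} with $\ell\ge2$. Delete leaves for as long as possible, each at the cost of a factor tending to $s^2$, and call the result the \emph{core}. By \eqref{eq:holder}, \eqref{eq:remove}, and Proposition~\ref{prop:weight}, the weight is $o(1)$ unless the core has no trivial walk and visits each vertex exactly twice.

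Such a core has $v=k/2$, so its weight is a cumulant of polynomials in the variables $\sqrt p\,\Xi_{ij}$. By Proposition~\ref{prop:normal}, the limit is obtained by replacing these with independent $\mathcal N(0,2\gamma/5)$ variables $Z_{ij}$. Each step then carries a centered Gaussian variable of variance $s^2$.

\paragraph{Step 2: the surviving cores.}
The Gaussian cumulant vanishes if some edge $\{i,j\}$ is traversed an odd number of times in total, as one sees by changing the sign of $(Z_{ij},Z_{ji})$. By independence, it also vanishes if the walks split into two nonempty groups with no common edge.

Suppose neither happens. The steps then form a connected $4$-regular multigraph with even multiplicities. Halving the multiplicities gives a cycle of some length $r\ge2$. If $r=2$, there are four steps in all, so the core consists of two walks of length two. If $r\ge3$, some edge is traversed by two different walks, once by each. A closed walk in a cycle graph traverses all edges with the same parity. Hence each of these two walks traverses every edge exactly once, and no steps remain for a third walk.

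In both cases $\ell=2$, and each walk goes once around the same $r$-cycle. In particular, all cumulants of order at least three tend to zero.

\paragraph{Step 3: the covariance.}
A pair of walks has such a core exactly when each walk is a tour of a common $r$-cycle with double trees attached, and the two walks share no vertex off the cycle.

Up to renaming vertices, there are $b(k,r)$ walks of length $k$ of this shape with the cycle marked. Indeed, such a walk is encoded by the set of its $(k-r)/2$ steps that move back toward the cycle, and any set of that size can occur. To decode it, arrange the $k$ steps in a circle, and repeatedly cancel a chosen step against an unchosen step immediately before it. The cancelled pairs are the tree edges, and the $r$ remaining steps form the cycle.

It remains to identify the two marked cycles. For $r\ge3$ there are $2r$ ways to do this, and for $r=2$ there are two.

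For $\mPhi_n$, each identification has Gaussian covariance $s^{2r}$ if $r\ge3$. If $r=2$, each has covariance $2s^4$, the variance of the square of an $\mathcal N(0,s^2)$ variable. The total is $2rs^{2r}$ in both cases. The $(k_1+k_2)/2-r$ deleted leaves contribute $s^{k_1+k_2-2r}$. Summing over $r$ proves Theorem~\ref{thm:cltphi}.

For $\mPsi_n$, the walks have lengths $2k_1$ and $2k_2$, so $r=2t$ is even. The vertices of each cycle alternate between row indices and column indices of $\mXi_n$. Half of the identifications match rows with rows, and these have the same covariances as before. The others give zero, since $Z_{ij}$ and $Z_{ji}$ are independent. The total is $2t\,s^{4t}$, and the leaves contribute $s^{2(k_1+k_2)-4t}$. Summing over $t$ proves Theorem~\ref{thm:cltpsi}.\qed

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Proofs of Lemmas~\ref{lem:product} and~\ref{lem:maurey}}\label{sec:aux1}

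\begin{proof}[Proof of Lemma~\ref{lem:product}]
Fix $\sigma,\tau$ and a transposition $t$, and put $g(\pi):=K(\sigma t,\pi)-K(\sigma,\pi)$. By \eqref{eq:inv}, $g(\pi t)=-g(\pi)$. Since $\pi t$ is also uniform,
\[
(KK')(\sigma t,\tau)-(KK')(\sigma,\tau)=\E\big[g(\pi)K'(\pi,\tau)\big]=\tfrac12\,\E\big[g(\pi)\{K'(\pi,\tau)-K'(\pi t,\tau)\}\big].
\]
The two factors in the last expectation are bounded by $L(K)$ and $L(K')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maurey}]
By invariance, $K(R_1,R_2)$ has the law of $h(\pi):=K(\id,\pi)$. Reveal $\pi(1),\ldots,\pi(n)$ in turn. Given the first $k-1$ values, exchanging the values $x$ and $y$ maps the completions with $\pi(k)=x$ bijectively onto those with $\pi(k)=y$. This exchange multiplies $\pi$ by a transposition, so it changes $h$ by at most $L(K)$. The Doob martingale of $h$ therefore has increments bounded by $L(K)$. The inequality of \citet{Azuma} gives $\mathbb P(|h(\pi)|\ge z)\le2\exp\{-z^2/(2nL(K)^2)\}$, and we integrate this tail bound.
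\end{proof}

\subsection{Proofs of Proposition~\ref{prop:xi} and Corollary~\ref{cor:label}}\label{sec:aux2}

\begin{proof}[Proof of Proposition~\ref{prop:xi}]
Assume $n\ge5$. Let $P_\sigma$ be the edge set of the path $\sigma^{-1}(1),\ldots,\sigma^{-1}(n)$. As in \citet{DHY25}, we center each summand of \eqref{eq:xi}:
\[
\xi(\sigma,\pi)=\sum_{e\in P_\sigma}a_e(\pi),\qquad
a_{\{x,y\}}(\pi):=\frac{3}{n^2-1}\Big(\frac{n+1}{3}-|\pi(x)-\pi(y)|\Big).
\]
The mean distance between two distinct points of $[n]$ is $(n+1)/3$. Thus $\E a_e(\pi)=0$, and $\xi$ is centered.

(i) Each $a_e$ takes its values in an interval of length at most $3/n$. In particular $|a_e|\le3/n$. Replacing $\pi$ by $\pi t$ affects only the edges of $P_\sigma$ that meet one of the two points moved by $t$. There are at most four of these, so $L(\xi)\le12/n$.

(ii) By symmetry, $\E[a_e(\pi)a_{e'}(\pi)]$ depends only on $j=|e\cap e'|\in\{0,1,2\}$. Call it $\beta_j$. Then $\beta_j=O(n^{-2})$ and
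\[
\beta_j=\beta_0+(\beta_1-\beta_0)j+\beta\,\mathbf 1\{j=2\},\qquad\text{where }\beta:=\beta_2-2\beta_1+\beta_0.
\]
Sum this over $e\in P_\sigma$ and $e'\in P_\tau$ to get $(\xi\xi^\top)(\sigma,\tau)$. The sum of the $|e\cap e'|$ equals $\sum_x\deg_{P_\sigma}(x)\deg_{P_\tau}(x)=4n+O(1)$, because all but two vertices of a path have degree two. With $N(\sigma,\tau):=|P_\sigma\cap P_\tau|$, we obtain, uniformly in $\sigma$ and $\tau$,
\begin{equation}\label{eq:N}
(\xi\xi^\top)(\sigma,\tau)=\alpha_n+\beta N(\sigma,\tau)+O(n^{-2})
\end{equation}
for a constant $\alpha_n$.

A given edge lies in $P_\pi$ with probability $2/n$. Two distinct given edges both do so with probability at most $4(n-2)!/n!$. Hence $\|N\|_2^2\le6$. Since $\xi\xi^\top$ is centered, taking means in \eqref{eq:N} gives $\alpha_n=O(n^{-2})$. Taking $L^2$ norms then gives (ii).

(iii) Setting $\sigma=\tau$ in \eqref{eq:N} gives $\tr(\xi\xi^\top)=(n-1)\beta+O(n^{-2})$. The vector $(\pi(1),\ldots,\pi(4))/n$ converges in law to independent uniform variables $U_1,\ldots,U_4$ on $[0,1]$. Therefore $n^2\beta_0\to0$ and
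\[
n^2\beta_2\to9\Var|U_1-U_2|=\tfrac12,\qquad n^2\beta_1\to9\Cov(|U_1-U_2|,|U_1-U_3|)=\tfrac1{20}.
\]
So $n^2\beta\to2/5$, which proves the first limit.

For the second, write
\[
\tr(\xi\xi)=\sum_{k=1}^{n-1}\E\big[a_{\{k,k+1\}}(\pi)\,\xi(\id,\pi^{-1})\big],\qquad
\xi(\id,\pi^{-1})=\sum_{e\in P_{\id}}a_e(\pi^{-1}).
\]
Fix $k$ and condition on $\pi(k)=x$ and $\pi(k+1)=y$. The conditional mean of $a_e(\pi^{-1})$ is $O(1/n)$, and depends on $(e,x,y)$ only through whether $e$ contains $x$ alone, $y$ alone, both, or neither. The numbers of edges of $P_{\id}$ of these four types are $2,2,0,n-5$, unless $|x-y|=1$ or $\{x,y\}$ meets $\{1,n\}$. This exceptional event has probability $O(1/n)$, and on it the four numbers change by $O(1)$. So the conditional mean of $\xi(\id,\pi^{-1})$ is a constant plus a term of $L^1$ norm $O(n^{-2})$. Since $a_{\{k,k+1\}}$ has mean zero and is $O(1/n)$, the $k$th summand is $O(n^{-3})$, uniformly in $k$. Hence $\tr(\xi\xi)=O(n^{-2})$.
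\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:label}]
The label $K=p^{m-1}K_1\cdots K_m$ is centered. Lemma~\ref{lem:product} and Proposition~\ref{prop:xi}(i) give $L(K)\le p^{m-1}(12/n)^m=O(1/n)$. The first claim follows from Lemma~\ref{lem:maurey}.

Let $\|\cdot\|_{(q)}$ be the Schatten norm, that is, the $\ell^q$ norm of the singular values. By Proposition~\ref{prop:xi}(ii), $\|K_j\|_{(4)}\le\|\xi\|_{(4)}=\|\xi\xi^\top\|_2^{1/2}=O(1/n)$. For $m\ge2$, H\"older's inequality for Schatten norms gives
\[
\|K\|_2\le p^{m-1}\prod_{j=1}^m\|K_j\|_{(2m)}\le p^{m-1}\prod_{j=1}^m\|K_j\|_{(4)}=O(1/n).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:normal}}

We use the two-variable theorem of \citet[Theorem 1]{Zhang}: under Assumption~\ref{ass}, $\sqrt n\,(\Xi_{12},\Xi_{21})$ converges in law to a pair of independent $\mathcal N(0,2/5)$ variables. It remains to decouple different pairs $\{i,j\}$. We do this as in the counting lemma for quasirandom graphs \citep{CGW}.

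If $M$ is a centered kernel with $L(M)=O(n^{-1/2})$, then Lemmas~\ref{lem:product} and~\ref{lem:maurey} give
\begin{equation}\label{eq:op}
\|M\|_{\mathrm{op}}^2\le\|MM^\top\|_2\le A_2\sqrt n\,L(M)^2=O(n^{-1/2}).
\end{equation}
The joint characteristic function of the array at $(\theta_{ij})$ is $\E\prod_{i<j}M_{ij}(R_i,R_j)$, where
\[
M_{ij}(\sigma,\tau):=\exp\big\{\mathrm i\sqrt n\,\big(\theta_{ij}\,\xi(\sigma,\tau)+\theta_{ji}\,\xi(\tau,\sigma)\big)\big\}.
\]
By Proposition~\ref{prop:xi}(i), the bound \eqref{eq:op} applies to the real and imaginary parts of $M_{ij}$, once their means are subtracted.

Fix a pair $i<j$ and condition on all rankings other than $R_i$ and $R_j$. The other factors in the product then have the form $g(R_i)h(R_j)$ with $|g|,|h|\le1$. So replacing $M_{ij}$ by its mean changes the expectation by $O(n^{-1/4})$. Doing this for each pair in turn factorizes the characteristic function up to $o(1)$, and Zhang's theorem identifies the limit of each factor. Mixed moments converge as well, since all moments of $\sqrt n\,\Xi_{ij}$ are bounded by Corollary~\ref{cor:label}.\qed

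\end{document}
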